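\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqq}{\mathbb{F}_{q^2}}

\begin{document}

\title{\vspace{-1cm}Bose-Chowla Sidon sets and polarity graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
Finite projective planes and Sidon sets are two standard sources of dense graphs with no 4-cycle.  Tait and Timmons linked them by proving that the sum graph of a Bose-Chowla Sidon set is an induced subgraph of the Erd\H{o}s-R\'{e}nyi polarity graph.  We give a short, self-contained proof of their theorem.  The embedding is a single formula that works for every prime power and every primitive element, and it is verified by expanding one dot product.
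\end{abstract}

\section{Introduction}

Write $\textup{ex}(n,C_4)$ for the largest number of edges that a graph on $n$ vertices can have without containing a cycle of length four.  K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{kst} showed that $\textup{ex}(n,C_4) \leq (\frac{1}{2} + o(1)) n^{3/2}$.  A matching lower bound comes from the following construction of Brown \cite{b} and of Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers}.  For a prime power $q$, the \emph{Erd\H{o}s-R\'{e}nyi graph} $ER_q$ has one vertex for each 1-dimensional subspace of $\fq^3$.  Two different subspaces, spanned by $(x_0,x_1,x_2)$ and $(y_0,y_1,y_2)$, are joined when
\[
x_0y_0 + x_1y_1 + x_2y_2 = 0 .
\]
By a theorem of F\"{u}redi \cite{fu}, no $C_4$-free graph of the same order has more edges once $q > 13$.

A second construction comes from additive number theory.  Given a generator $\theta$ of $\fqq^*$, put
\[
A(q,\theta) = \{ k \in \mathbb{Z}_{q^2-1} : \theta^k \in \theta + \fq \}.
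\]
This is the \emph{Bose-Chowla Sidon set} \cite{bose, bc}.  A sum of two of its elements determines the summands, and so the graph defined next has no 4-cycle.

\begin{definition}
The \emph{sum graph} $G_{q,\theta}$ has the elements of $\mathbb{Z}_{q^2-1}$ as its vertices.  Its edges are the pairs $\{x,y\}$ with $x \neq y$ and $x+y \in A(q,\theta)$.
\end{definition}

The purpose of this note is to give a simpler proof of the main theorem of \cite{tt}.

\begin{theorem}[Tait and Timmons]\label{th:main}
For every prime power $q$ and every generator $\theta$ of $\fqq^*$, the graph $ER_q$ has an induced subgraph isomorphic to $G_{q,\theta}$.
\end{theorem}

The proof in \cite{tt} studies differences and distances in $G_{q,\theta}$, enlarges the graph by $q+2$ vertices, and then checks an isomorphism with $ER_q$ one type of vertex at a time.  It uses a second description of $ER_q$ taken from \cite{mw}, and it needs different maps for odd and even $q$.  For even $q$ the map is given for a generator of trace 1, whose existence is a theorem of Moreno \cite{moreno}.  Peng, Tait, and Timmons \cite{ptt} applied the same method to the Sidon set $\{(a,a^2) : a \in \fq\}$ with $q$ odd.

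Two later papers are closer to our approach.  Eberhard and Manners \cite{em} derive the classical dense Sidon sets from abelian collineation groups.  They obtain the Bose-Chowla set by identifying $\fq^3$ with $\fqq \times \fq$, and they remark that Theorem \ref{th:main} is essentially a case of their correspondence.  That correspondence concerns the incidence structure, and it remains to identify the polarity with the dot product.  Erskine, Fratri\v{c}, and \v{S}ir\'{a}\v{n} \cite{efs} make such an identification for Singer difference sets.  They express adjacency through a bilinear form, given by one coefficient of a product in $\mathbb{F}_{q^3}$, and they change basis with the help of a representation of $-1$ as a sum of two squares.  Their argument uses a specially chosen primitive element, and has separate cases for odd $q$, even $q$, and $q=4$.

We use the same bilinear form idea and the same representation of $-1$.  What we add is the basis in Lemma \ref{le:basis}, which comes from taking a square root in $\fqq$ rather than in $\fq$.  With this basis there are no cases, no restriction on $\theta$, and no appeal to the classification of bilinear forms, conics, or polarities.

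Two further results of \cite{tt} follow in a few lines from the same formula.  The first describes the part of $ER_q$ that lies outside of $G_{q,\theta}$.

\begin{proposition}[Tait and Timmons]\label{prop:completion}
Add to $G_{q,\theta}$ a vertex $z_\infty$ and vertices $z_i$ for $i \in \mathbb{Z}_{q+1}$.  Join each $z_i$ to $z_\infty$, to every $x \in \mathbb{Z}_{q^2-1}$ with $x \equiv i \pmod{q+1}$, and to $z_{-i}$ if $-i \neq i$.  The resulting graph is isomorphic to $ER_q$.
\end{proposition}

\begin{theorem}[Tait and Timmons]\label{th:petersen}
If $q \geq 3$ is a prime power, then $ER_q$ contains a copy of the Petersen graph.
\end{theorem}

Section 2 contains two elementary lemmas, and Theorem \ref{th:main} is proved in Section 3.  These two sections rely on no cited result.  Proposition \ref{prop:completion} and Theorem \ref{th:petersen} are deduced in Section 4.

\section{Preliminary results}

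From now on we fix a prime power $q$ and a generator $\theta$ of $\fqq^*$.  Since $\theta \notin \fq$, we may define an $\fq$-linear map $L : \fqq \to \fq$ by
\[
L(r + s\theta) = s \qquad (r,s \in \fq).
\]
The kernel of $L$ is $\fq$, and
\begin{equation}\label{eq:adj}
x + y \in A(q,\theta) \quad \mbox{if and only if} \quad L(\theta^x \theta^y) = 1 .
\end{equation}

\begin{lemma}\label{le:basis}
There is a basis $e,f$ of $\fqq$ over $\fq$ such that for all $a,b,c,d \in \fq$,
\[
L\big( (ae+bf)(ce+df) \big) = ac - bd .
\]
\end{lemma}
\begin{proof}
The order of $\theta$ is $q^2-1 > 2(q-1)$, so $\theta^2 \notin \fq$ and $\alpha := L(\theta^2)$ is nonzero.  Like every element of $\fq$, $\alpha$ has a square root in the quadratic extension $\fqq$.  Let $e = \theta/\sqrt{\alpha}$.  Then
\[
L(e^2) = L(\theta^2)/\alpha = 1 ,
\]
and in particular $e \notin \fq$.  Let $\lambda = 1/L(e) \in \fq^*$ and $f = e - \lambda$.  The span of $e$ and $f$ contains $1$ and $e$, so they form a basis.  Finally,
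\[
L(ef) = L(e^2 - \lambda e) = 0 \quad \mbox{and} \quad L(f^2) = L(e^2 - 2\lambda e + \lambda^2) = -1 ,
\]
and the formula follows by expanding the product.
\end{proof}

\bigskip

The second lemma is well known.

\begin{lemma}\label{le:squares}
There are $u,v \in \fq$ with $u^2 + v^2 = -1$.
\end{lemma}
\begin{proof}
More than half of the elements of $\fq$ are squares, so the sets $\{u^2 : u \in \fq\}$ and $\{-1-v^2 : v \in \fq\}$ intersect.
\end{proof}

\section{Proof of Theorem 1.2}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $e,f$ from Lemma \ref{le:basis} and $u,v$ from Lemma \ref{le:squares}.  For $x \in \mathbb{Z}_{q^2-1}$, write $\theta^x = ae + bf$ with $a,b \in \fq$ and define
\[
\phi(x) = (a, \; ub+v, \; vb-u) \in \fq^3 .
\]
We have
\[
\phi(x) \cdot (0,v,-u) = -1 \quad \mbox{and} \quad \phi(x) \cdot (0,u,v) = -b .
\]
By the first equation, the vectors $\phi(x)$ are nonzero, and two of them are proportional only if they are equal.  By the second, $\phi(x)$ determines $b$ as well as $a$, and hence determines $x$.  Thus distinct vertices of $G_{q,\theta}$ give distinct vertices of $ER_q$.

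If $\theta^y = ce + df$, then
\[
\phi(x) \cdot \phi(y) = ac + (u^2+v^2)(bd+1) = ac - bd - 1 = L(\theta^x\theta^y) - 1 .
\]
By (\ref{eq:adj}), this is zero if and only if $x+y \in A(q,\theta)$.  Therefore $\phi$ preserves both adjacency and non-adjacency.
\end{proof}

\section{Proofs of Proposition 1.3 and Theorem 1.4}

We keep the notation of Section 3.

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:completion}]
Define a linear map $T : \fqq \times \fq \to \fq^3$ by
\[
T(ae+bf, \, s) = (a, \; ub+vs, \; vb-us),
\]
so that $\phi(x) = T(\theta^x,1)$.  Its determinant in the coordinates $a,b,s$ is $-u^2-v^2 = 1$, and expanding as above gives
\[
T(X,s) \cdot T(Y,t) = L(XY) - st .
\]
We may therefore regard the vertices of $ER_q$ as the 1-dimensional subspaces of $\fqq \times \fq$, with adjacency given by $L(XY) = st$.  Since $\fq^*$ is generated by $\theta^{q+1}$, these subspaces are
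\[
\langle (\theta^x,1) \rangle \ \ (x \in \mathbb{Z}_{q^2-1}), \qquad
z_i = \langle (\theta^{-i},0) \rangle \ \ (i \in \mathbb{Z}_{q+1}), \qquad
z_\infty = \langle (0,1) \rangle ,
\]
and $L(\theta^k) = 0$ exactly when $q+1$ divides $k$.  The subspaces of the first kind induce $G_{q,\theta}$.  The vertex $z_i$ is adjacent to $\langle (\theta^x,1) \rangle$ exactly when $x \equiv i \pmod{q+1}$, and to another vertex $z_j$ with $j \in \mathbb{Z}_{q+1}$ exactly when $j = -i$.  The neighbors of $z_\infty$ are the subspaces with last coordinate zero, namely the $z_i$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{th:petersen}]
Choose $\mu \in \fq \setminus \{0,1\}$ and let
\[
X_1 = e+f, \qquad X_2 = \mu e, \qquad X_3 = e + (1-\mu)f .
\]
No two of these are proportional over $\fq$, and Lemma \ref{le:basis} gives $L(X_iX_j) = \mu$ whenever $i \neq j$.  Define $x_i, y_i \in \mathbb{Z}_{q^2-1}$ by $\theta^{x_i} = X_i$ and $\theta^{y_i} = X_i/\mu$.  These six vertices are distinct, and by (\ref{eq:adj}), $x_1y_2x_3y_1x_2y_3$ is a 6-cycle in $G_{q,\theta}$.  The opposite vertices $x_i$ and $y_i$ of this cycle have the same residue $r_i$ modulo $q+1$, and $r_1,r_2,r_3$ are distinct.  In the graph of Proposition \ref{prop:completion}, $z_{r_i}$ is adjacent to $x_i$, $y_i$, and $z_\infty$.  These nine edges together with the 6-cycle form a Petersen graph.
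\end{proof}

\section{Concluding Remarks}

Lemma \ref{le:basis} identifies $G_{q,\theta}$ with the graph on $\fq^2 \setminus \{(0,0)\}$ in which distinct vertices $(a,b)$ and $(c,d)$ are adjacent when $ac - bd = 1$.  This description does not involve $\theta$, so all generators give isomorphic graphs.  It may also be a convenient model for the questions on independent sets and triangle-free induced subgraphs of $ER_q$ that are discussed in \cite{mw, tt}.

\end{document}
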